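\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fw}{{\mathfrak w}}

\begin{document}

\title[Homogeneous 2-stein manifolds]
{Homogeneous 2-stein manifolds with special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By comparing the Jacobi operators of root vectors, we prove that a
simply connected homogeneous 2-stein manifold is symmetric unless its
holonomy group is $SO(n)$. In particular, we classify the homogeneous
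K\"ahler 2-stein manifolds.
\end{abstract}

\maketitle

\section{Introduction}
Let $R_X=R(\,\cdot\,,X)X$ be the Jacobi operator of a Riemannian
manifold $M$. One says that $M$ is 2-stein if there are constants
$\lambda$ and $c$ such that
$$\tr R_X=\lambda|X|^2,\qquad \tr R_X^2=c|X|^4$$
for all tangent vectors $X$. The first equation is the Einstein
condition. Together they are the first two of the Ledger conditions,
which hold on every harmonic manifold, see \cite{Be1}.

Few such manifolds are known. Carpenter, Gray and Willmore \cite{CGW}
determine the symmetric ones, and some of them have higher rank. The
harmonic spaces of Damek and Ricci \cite{DR} give non-symmetric
examples. Dimension four is studied in \cite{SV}. In dimension five,
Nikolayevsky \cite{Ni} proves that every 2-stein manifold is locally
symmetric.

For homogeneous manifolds, the full harmonic condition is understood.
Heber \cite{He2} shows that a simply connected homogeneous harmonic
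manifold is flat, symmetric of rank one, or a Damek--Ricci space. The
2-stein condition on solvable Lie groups of Iwasawa type is studied by
Druetta \cite{Dr}. To our knowledge, it is open whether every simply
connected homogeneous 2-stein manifold is a symmetric space or a
Damek--Ricci space.

We answer this question for every holonomy group except $SO(n)$, with
no assumption on the rank or on the sign of the curvature. The case of
holonomy $SO(n)$ is not settled here.

\begin{theorem}\label{main}
Let $M^n$ be a simply connected homogeneous 2-stein manifold. If the
holonomy group of $M$ is not $SO(n)$, then $M$ is symmetric.
\end{theorem}

Most of the proof concerns K\"ahler metrics, for which it gives the
following list.

\begin{theorem}\label{kahler}
The simply connected homogeneous K\"ahler 2-stein manifolds are
${\mathbb C}^k$, the Hermitian symmetric spaces
$${\mathbb C}P^k,\quad SO(8)/SO(2)\times SO(6),\quad
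E_6/Spin(10)\cdot U(1),\quad E_7/E_6\cdot U(1),$$
and their noncompact duals.
\end{theorem}

\section{Known results on homogeneous Einstein manifolds}
We use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.
A homogeneous Ricci flat manifold is flat \cite{AK}. For a negative
Einstein constant, we have the following structure theorem.

\begin{theorem}[\cite{BL,He1,La}]\label{solv}
A homogeneous Einstein manifold with $\lambda<0$ is isometric to a
simply connected completely solvable Lie group with a left invariant
metric. Let $\fs$ be the Lie algebra of any such Einstein group, and
let $\fn=[\fs,\fs]$. Then $\fa=\fn^\perp$ is abelian, and $\ad H$ is
symmetric for every $H\in\fa$.
\end{theorem}

Thus $\fn$ is the orthogonal sum of root spaces $\fn_\alpha$, where
$\alpha\in\fa^*$. We write $m_\alpha=\dim\fn_\alpha$.

Suppose that the metric is K\"ahler for a left invariant complex
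structure $j$. The Ricci form is the differential of a left invariant
1-form \cite{Ko}, and hence so is the K\"ahler form. This says that
$\fs$ is a normal $j$-algebra.

\begin{theorem}[\cite{PS}]\label{jalg}
The simply connected group of a normal $j$-algebra is biholomorphic to
a homogeneous Siegel domain. There is a basis
$\epsilon_1,\dots,\epsilon_r$ of $\fa^*$ such that the roots and their
multiplicities are
$$\epsilon_i\ \ (1),\qquad
\tfrac12(\epsilon_i\pm\epsilon_k),\ i<k\ \ (m_{ik}),\qquad
\tfrac12\epsilon_i\ \ (2b_i),$$
where $m_{ik},b_i\geq0$. Define $H_i\in\fa$ by
$\epsilon_k(H_i)=2\delta_{ik}$. Then
$$\fn_{\epsilon_i}={\mathbb R}jH_i,\qquad
j\fn_{(\epsilon_i-\epsilon_k)/2}=\fn_{(\epsilon_i+\epsilon_k)/2},\qquad
j\fn_{\epsilon_i/2}=\fn_{\epsilon_i/2}.$$
\end{theorem}

On such a domain an invariant K\"ahler--Einstein metric is a multiple
of the Bergman metric, since the invariant volume form is unique up to
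a constant.

\begin{theorem}[\cite{DD}]\label{quasi}
Suppose that all $m_{ik}$ are equal to some $m>0$ and that all $b_i$
are equal. Then the domain is quasi-symmetric. In particular, its cone
is an irreducible symmetric cone of rank $r$ and multiplicity $m$.
\end{theorem}

A symmetric cone of rank three has $m\in\{1,2,4,8\}$, and the tube over
a symmetric cone is a symmetric domain, see \cite{FK}.

A homogeneous quaternionic K\"ahler manifold with $\lambda>0$ is
symmetric \cite{Al1}. By Theorem~\ref{solv}, those with $\lambda<0$ are
the Alekseevsky spaces. They are classified in \cite{Al2,Co,WP}, and
we use the description by spin modules in \cite{AC}.

\begin{theorem}[\cite{AC,Al2,Co,WP}]\label{alek}
The completely solvable Lie algebra of a non-symmetric Alekseevsky
space has the form
$$\fs={\mathbb R}h+{\mathfrak b}+V+\Sigma.$$
Here $V={\mathbb R}^{3,3+a}$ with $a\geq-1$, $\mathfrak b$ is the
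solvable part of an Iwasawa decomposition of $\mathfrak{so}(V)$, and
$\Sigma$ is a sum of real spin or half-spin modules of
$\mathfrak{so}(V)$ with $\dim\Sigma>8a$. The subspace $V+\Sigma$ is a
nilpotent ideal. The element $h$ commutes with $\mathfrak b$, and it
acts by $1$ on $V$ and by $\frac12$ on $\Sigma$.
\end{theorem}

In this construction $\dim\Sigma=8a$ occurs only for $a=0,1,2,4,8$. It
gives the symmetric spaces of types $D_4,F_4,E_6,E_7,E_8$.

\section{Formulas for the Jacobi operator associated with a root}
We begin with the solvable case. Let $\fs=\fa+\fn$ be as in
Theorem~\ref{solv}.

\begin{lemma}\label{abelian}
For any $H\in\fa$, we have $R_H=-(\ad H)^2$. Hence
\begin{equation}\label{quadratic}
\sum_\alpha m_\alpha\alpha(H)^2=-\lambda|H|^2.
\end{equation}
If the metric is 2-stein, then for some $\kappa>0$,
\begin{equation}\label{quartic}
\sum_\alpha m_\alpha\alpha^4
=\kappa\Big(\sum_\alpha m_\alpha\alpha^2\Big)^2\quad\text{on }\fa.
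\end{equation}
\end{lemma}
\begin{proof}
On left invariant fields the Koszul formula gives $\nabla_H=0$ and
$\nabla_UH=-[H,U]$. So $R(U,H)H=\nabla_{[H,U]}H=-[H,[H,U]]$. Now take
the traces of $R_H$ and $R_H^2$.
\end{proof}

\begin{lemma}\label{simple}
Let $\alpha$ be a root which is not a sum of two roots. Scale the
metric so that the vector $H\in\fa$ dual to $\alpha$ has length one.
Let $X\in\fn_\alpha$ be a unit vector, let $W=\{H,X\}^\perp$, and let
$N=\ad X|_W$. Then $N$ preserves $W$, $R_XH=-H$, and
\begin{equation}\label{jacobi}
R_X|_W=\tfrac14NN^t-\tfrac34N^tN-\tfrac14\big(N^2+(N^t)^2\big)-\ad H.
\end{equation}
\end{lemma}
\begin{proof}
We have $X\perp[\fn,\fn]$, and $\alpha$ vanishes on $\fa\cap W$. So $W$
is an ideal. Put $S=\frac12(N+N^t)$. For $U\in W$, the Koszul formula
gives
$$\nabla_XX=H,\qquad \nabla_UX=-SU,\qquad \nabla_XU=(N-S)U.$$
It follows that $R(H,X)X=-\nabla_XX=-H$ and
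$$R(U,X)X=-[H,U]+(N-S)SU-SNU.$$
Expanding the last two terms gives (\ref{jacobi}).
\end{proof}

Next let $M$ be any K\"ahler manifold. For a unit vector $z$ of type
$(1,0)$, define
$$D_z(w)=R(z,\bar z)w,\qquad Q_z(\bar w)=R(z,\bar w)z,\qquad
f(z)=|D_z|^2+|Q_z|^2,$$
where $w$ has type $(1,0)$ and the norms are Hilbert--Schmidt norms.

\begin{lemma}\label{complex}
If $X=(z+\bar z)/\sqrt2$, then $\tr R_X^2=\frac12f(z)$. In particular,
$f$ is constant on a K\"ahler 2-stein manifold.
\end{lemma}
\begin{proof}
The K\"ahler identities give
$$2R_Xw=R(w,\bar z)(z+\bar z)=D_z(w)-\overline{Q_z(\bar w)}.$$
The two terms have different types, so they are orthogonal. Sum
$|R_Xw|^2+|R_X\bar w|^2$ over a unitary basis.
\end{proof}

Now let $M$ be irreducible, homogeneous and K\"ahler--Einstein with
$\lambda>0$. Then $M=G/K$ is a flag manifold of a compact simple Lie
group, see \cite[Chapter~8]{Be2}. It is given by painting a nonempty
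set of simple roots. Let $\Delta_M$ be the set of positive roots which
involve a painted root. Let $\theta$ be the highest root, and normalize
the inner product by $(\theta,\theta)=2$. Choose root vectors with
$$\bar E_\alpha=-E_{-\alpha},\qquad [E_\alpha,E_{-\alpha}]=H_\alpha,
\qquad \beta(H_\alpha)=(\alpha,\beta).$$
The vectors $E_\alpha$, $\alpha\in\Delta_M$, form an orthogonal basis
of the holomorphic tangent space ${\mathfrak m}^+$. After scaling, the
K\"ahler--Einstein metric is
$$|E_\alpha|^2=x_\alpha=(\alpha,\delta),\qquad
\delta=\sum_{\beta\in\Delta_M}\beta.$$
The weight $\delta$ has positive inner product with the painted simple
roots and is orthogonal to the other simple roots. We put
$z_\alpha=E_\alpha/\sqrt{x_\alpha}$.

The curvature of these metrics is computed by Itoh \cite{It}. We only
need the following part of it. If the $\alpha$-string through $\beta$
runs from $\beta-p\alpha$ to $\beta+q\alpha$, write
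$\nu(\beta)=\frac12q(p+1)(\alpha,\alpha)$.

\begin{lemma}\label{flag}
For $\alpha,\beta\in\Delta_M$, we have
$x_\alpha D_{z_\alpha}E_\beta=d_\beta E_\beta$. Here
$d_\alpha=(\alpha,\alpha)$, and for $\beta\neq\alpha$,
$$d_\beta=(\alpha,\beta)+\frac{x_\beta}{x_\alpha+x_\beta}\,\nu(\beta)
-\frac{x_\beta-x_\alpha}{x_\beta}\,\nu(\beta-\alpha),$$
where the last term is omitted unless $\beta-\alpha\in\Delta_M$.
Furthermore,
\begin{equation}\label{bound}
\sum_\beta d_\beta=x_\alpha,\qquad
x_\alpha^2f(z_\alpha)\geq(\alpha,\alpha)^2+\sum_\beta d_\beta^2,
\end{equation}
and equality holds for $\alpha=\theta$.
\end{lemma}
\begin{proof}
By the Koszul formula and the additivity of $x$, the Nomizu operators
of the Levi-Civita connection are
$$\Lambda(E_\alpha)E_\beta
=\frac{x_\beta}{x_\alpha+x_\beta}[E_\alpha,E_\beta],\qquad
\Lambda(E_{-\alpha})E_\beta=[E_{-\alpha},E_\beta]_{{\mathfrak m}^+}.$$
On ${\mathfrak m}^+$ we have
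$$R(E_\alpha,\bar E_\alpha)
=\ad H_\alpha-[\Lambda(E_\alpha),\Lambda(E_{-\alpha})].$$
Together with $[E_{-\alpha},[E_\alpha,E_\beta]]=\nu(\beta)E_\beta$,
this gives $d_\beta$. A commutator has trace zero, so
$\sum d_\beta=(\alpha,\delta)$.

The inequality follows from
$x_\alpha Q_{z_\alpha}(\bar z_\alpha)=(\alpha,\alpha)z_\alpha$.
Finally, $Q_{z_\theta}(\bar E_\beta)$ has weight $2\theta-\beta$. For
$\beta\neq\theta$ this weight is longer than $\theta$, so the vector is
zero.
\end{proof}

\section{A K\"ahler flag manifold is symmetric if it is 2-stein}
We keep the notation of Lemma~\ref{flag}.

\begin{lemma}\label{long}
We have $f(z_\theta)=(x_\theta+6)/x_\theta^2$. If $M$ is 2-stein and
$\alpha\in\Delta_M$ is long, then $\theta-\alpha$ involves no painted
root.
\end{lemma}
\begin{proof}
Let $\alpha\in\Delta_M$ be long. For $\beta\neq\alpha$ in $\Delta_M$,
the $\alpha$-string through $\beta$ has at most two elements. If it has
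one element, then $d_\beta=0$. If it is $\{\gamma,\gamma+\alpha\}$ with
$\gamma\in\Delta_M$, then
$$d_{\gamma+\alpha}=-d_\gamma=\frac{x_\alpha}{x_\alpha+x_\gamma}.$$
In the remaining case only the upper root of the string lies in
$\Delta_M$, and $d_\beta=1$. By the first identity in (\ref{bound}),
this case occurs exactly $x_\alpha-2$ times. Therefore
$$x_\alpha^2f(z_\alpha)\geq4+4+(x_\alpha-2)=x_\alpha+6.$$
For $\alpha=\theta$ there is no pair $\gamma,\gamma+\theta$ in
$\Delta_M$, so equality holds.

The function $(x+6)/x^2$ is strictly decreasing for $x>0$. If $f$ is
constant, then $x_\alpha\geq x_\theta$, that is,
$(\theta-\alpha,\delta)\leq0$. Since $\theta-\alpha$ is a nonnegative
combination of simple roots, no painted root occurs in it.
\end{proof}

\begin{proposition}\label{compact}
An irreducible homogeneous K\"ahler 2-stein manifold with $\lambda>0$
is symmetric.
\end{proposition}
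\begin{proof}
Suppose that some painted simple root is long. By Lemma~\ref{long}, it
is the only painted root and its coefficient in $\theta$ is $1$. Then
$(G,K)$ is an irreducible Hermitian symmetric pair. So we may assume
that all painted roots are short. We number the simple roots as
Bourbaki does.

For $B_n$ and $G_2$ there is only one short simple root. For $C_n$, let
$\alpha_k$ be the last painted root, so that $k<n$. Lemma~\ref{long},
applied to $2e_k$, shows that no other root is painted. For $F_4$ we
have $\theta=2\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4$. The long root
$\alpha_2+2\alpha_3$ shows that $\alpha_3$ is not painted, so only
$\alpha_4$ is painted.

In the cases $B_n$, $G_2$, and $C_n$ with $k=1$, the manifold is
biholomorphic to $SO(2n+2)/U(n+1)$, the five-dimensional quadric, and
${\mathbb C}P^{2n-1}$ respectively \cite{On}. Its K\"ahler--Einstein
metric is unique up to automorphisms and scaling \cite{BM}, so it is
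symmetric.

It remains to exclude $F_4$, and $C_n$ with $2\leq k<n$. Call the
coefficient of the painted root the level. In these cases the roots in
$\Delta_M$ have level $1$ or $2$, and all roots of level $\pm1$ are
short. There are also two roots $\alpha,\gamma$ of level $1$ whose sum
is a short root, namely
$$\alpha=e_1-e_n,\quad \gamma=e_2+e_n\quad\text{for }C_n,$$
$$\alpha=\tfrac12(e_1+e_2+e_3+e_4),\quad \gamma=e_1-\alpha
\quad\text{for }F_4.$$
Put $x=x_\alpha$. Then $x_\theta=2x$ and $d_\alpha=(\alpha,\alpha)=1$.

A string with one element gives $d_\beta=0$. A string with three
elements has long roots at its ends. So, by Lemma~\ref{flag}, the other
$\alpha$-strings which meet $\Delta_M\setminus\{\alpha\}$ are as
follows:
$$\begin{array}{c|c}
\text{levels of the string}&d_\beta\text{ for its roots in }\Delta_M\\
\hline
0,1&1/2\\
0,1,2&1/2,\ 1/2\\
1,2&-1/4,\ 1/4
\end{array}$$
Since $\sum d_\beta=x$, the value $\frac12$ occurs $2(x-1)$ times. The
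string $\{\gamma,\gamma+\alpha\}$ is of the last kind. Hence
(\ref{bound}) gives
$$x^2f(z_\alpha)\geq 2+\frac{x-1}{2}+\frac18>\frac{x+3}{2}
=x^2f(z_\theta).$$
This contradicts Lemma~\ref{complex}.
\end{proof}

\section{2-stein metrics on homogeneous bounded domains}
In this section $\fs$ is a normal $j$-algebra whose metric is 2-stein
with $\lambda<0$. If $r=1$, then the domain is a ball and $M$ is a
complex hyperbolic space. Assume that $r\geq2$.

\begin{lemma}\label{mult}
The numbers $m_{ik}$ have a common value $m$, the numbers $b_i$ have a
common value $b$, and
\begin{equation}\label{numerical}
(4-r)m=8+b.
\end{equation}
Conversely, these conditions imply $(\ref{quartic})$.
\end{lemma}
\begin{proof}
Put $m_{ki}=m_{ik}$ and $n_i=b_i+\sum_{k\neq i}m_{ik}$. By
Theorem~\ref{jalg},
\begin{align*}
\sum_\alpha m_\alpha\alpha^2&=\frac12\sum_i(2+n_i)\epsilon_i^2,\\
\sum_\alpha m_\alpha\alpha^4&=\frac18\sum_i(8+n_i)\epsilon_i^4
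+\frac34\sum_{i<k}m_{ik}\epsilon_i^2\epsilon_k^2.
\end{align*}
The coefficients of $\epsilon_i^4$ in (\ref{quartic}) give
$(8+n_i)/(2+n_i)^2=2\kappa$. The left side is strictly decreasing in
$n_i$, so all $n_i$ are equal. Then the coefficients of
$\epsilon_i^2\epsilon_k^2$ give $3m_{ik}=8+n_1$. Thus the $m_{ik}$ are
equal, and so are the $b_i$. Substituting $n_1=b+(r-1)m$, we get
(\ref{numerical}). The converse follows from the same two formulas.
\end{proof}

By (\ref{numerical}), $r=2$ or $r=3$. For $r=2$ the equation has
infinitely many solutions, so we need to test a vector outside $\fa$.

Let $r=2$. By (\ref{quadratic}) and $n_1=n_2$, we can scale the metric
so that $H_1,H_2$ are orthonormal. Write
$$\fw=\fn_{(\epsilon_1-\epsilon_2)/2},\qquad
\fv_i=\fn_{\epsilon_i/2}\cong{\mathbb C}^b.$$
The next lemma is the usual description of the algebras of rank two,
see \cite{PS}. We include the proof to fix the constants. It uses only
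the Einstein condition and $b_1=b_2$.

\begin{lemma}\label{brackets}
Let $w\in\fw$, $v\in\fv_2$ and $y\in\fv_1$. Then
\begin{enumerate}
\item $[u,u']=2\langle ju,u'\rangle jH_i$ for root vectors $u,u'$ whose
roots have sum $\epsilon_i$;
\item $[jH_2,w]=-2jw$ and $[jv,w]=j[v,w]$;
\item $\langle[v,y],jw\rangle=\langle[v,w],jy\rangle$;
\item $|[v,w]|^2=2|v|^2|w|^2$.
\end{enumerate}
In particular, the metric Lie algebra $\fs$ is determined by the map
$[\ ,\ ]:\fv_2\times\fw\to\fv_1$.
\end{lemma}
\begin{proof}
The K\"ahler form is closed and $j$ is integrable. That is,
\begin{gather}
\langle[A,B],jC\rangle+\langle[B,C],jA\rangle+\langle[C,A],jB\rangle=0,
\label{closed}\\
[jA,jB]=[A,B]+j[jA,B]+j[A,jB].\label{integrable}
\end{gather}
The list of roots shows that
$[jH_2,j\fw]=[j\fw,\fv_2]=[\fw,\fv_1]=0$. We get (1) and (3) by applying
(\ref{closed}) to $(u,u',H_i)$ and $(v,w,y)$. We get (2) by applying
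(\ref{integrable}) to $(H_2,w)$ and $(v,w)$.

By (2) and (3),
$$\langle[v,[jv,w]],jw\rangle=-|[v,w]|^2,\qquad
\langle[jv,[v,w]],jw\rangle=|[v,w]|^2.$$
By the Jacobi identity, the difference of the left sides is
$\langle[[v,jv],w],jw\rangle$. By (1) and (2), this equals
$-4|v|^2|w|^2$, which proves (4). Finally, (1), (2) and (3) account for
every pair of roots whose sum is a root, except for the pair belonging
to $\fv_2$ and $\fw$.
\end{proof}

Choose an orthonormal basis $w_1,\dots,w_m$ of $\fw$, and define
$$L_i:\fv_2\to\fv_1,\qquad L_iv=\tfrac1{\sqrt2}[v,w_i].$$
By Lemma~\ref{brackets}, these maps are complex linear and satisfy
\begin{equation}\label{clifford}
L_i^*L_k+L_k^*L_i=2\delta_{ik}.
\end{equation}
They are unitary, because $\dim\fv_1=\dim\fv_2$.

\begin{lemma}\label{excess}
For a unit vector $X\in\fv_2$,
$$\tr R_X^2-\tr R_{H_2}^2=m-\tau(X),\qquad
\tau(X)=\sum_{i,k}\langle L_iX,jL_kX\rangle^2.$$
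\end{lemma}
\begin{proof}
We apply Lemma~\ref{simple} with $\alpha=\frac12\epsilon_2$ and
$H=H_2$. The operators $R_X$ and $R_{H_2}$ preserve the three subspaces
$${\mathbb R}H_1+{\mathbb R}jH_1,\qquad
{\mathbb R}H_2+\fv_2+{\mathbb R}jH_2,\qquad \fw+\fv_1+j\fw.$$
Both vanish on the first subspace.

In the second subspace, $N(jX)=2jH_2$, and $N$ vanishes on the vectors
orthogonal to $H_2,X,jX$. By (\ref{jacobi}), $R_X$ has the eigenvalue
$-4$ on $jX$, and the eigenvalue $-1$ with multiplicity $2b$. These are
also the nonzero eigenvalues of $R_{H_2}$ there.

On the third subspace, $\ad H_2$ acts by $-1,0,1$ on $\fw,\fv_1,j\fw$.
So it contributes $2m$ to $\tr R_{H_2}^2$. By Lemma~\ref{brackets},
$$|Nw|^2=2|w|^2,\qquad N^t(jw)=-jNw.$$
Let $P$ and $P'$ be the orthogonal projections of $\fv_1$ onto $N\fw$
and $jN\fw$. Then $\tr PP'=\tau(X)$, and on $\fv_1$ we have $NN^t=2P$
and $N^tN=2P'$. By (\ref{jacobi}), the diagonal blocks of $R_X$ are
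$$-\tfrac12\ \text{ on }\fw,\qquad
\tfrac12P-\tfrac32P'\ \text{ on }\fv_1,\qquad
-\tfrac12\ \text{ on }j\fw.$$
The only other blocks are $-\frac14N^2:\fw\to j\fw$ and its transpose.
The map $N^2:\fw\to j\fw$ has squared norm $4\tr PP'$. Hence this
subspace contributes
$$\frac m2+\Big(\frac{5m}2-\frac32\tau(X)\Big)+\frac12\tau(X)
=3m-\tau(X)$$
to $\tr R_X^2$, and the lemma follows.
\end{proof}

\begin{proposition}\label{domain}
If $r\geq2$, then $(r,m,b)$ is $(2,4,0)$, $(2,6,4)$ or $(3,8,0)$. The
manifold is respectively the symmetric space
$$SO_0(2,6)/SO(2)\times SO(6),\quad E_{6(-14)}/Spin(10)\cdot U(1),\quad
E_{7(-25)}/E_6\cdot U(1).$$
\end{proposition}
\begin{proof}
Let $r=3$. Then $m=8+b$ by (\ref{numerical}), while $m\leq8$ by
Theorem~\ref{quasi}. So $m=8$ and $b=0$. The domain is the tube over
the exceptional symmetric cone, which is the third space.

Let $r=2$ and $b=0$. Then $m=4$, and $\fs$ is unique by
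Lemma~\ref{brackets}. The first space has these multiplicities, so it
is $M$.

Let $r=2$ and $b>0$. Then $b=2m-8$, so $m\geq5$. For $i\neq k$, the
operator $A=L_k^*L_i$ is unitary and skew-Hermitian. If $l\neq i,k$,
then (\ref{clifford}) shows that $A$ anticommutes with $L_l^*L_i$.
Hence $\tr A=0$. For the Hermitian product $(\ ,\ )$ of $\fv_2$, we
have $\langle L_iX,jL_kX\rangle^2=|(AX,X)|^2$. The mean of this function
over the unit sphere of ${\mathbb C}^b$ is
$$\frac{|\tr A|^2+\tr A^*A}{b(b+1)}=\frac1{b+1}.$$
The terms of $\tau$ with $i=k$ vanish, so the mean of $\tau$ is
$m(m-1)/(b+1)$. But $\tau=m$ identically, by Lemma~\ref{excess}. Thus
$b=m-2$. Together with $b=2m-8$, this gives $m=6$ and $b=4$.

Identify $\fv_2$ with $\fv_1$ by $L_1$. Then $L_2,\dots,L_6$ are five
anticommuting unitary operators on ${\mathbb C}^4$ with square $-1$.
The complex Clifford algebra on five generators is
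$M_4({\mathbb C})\oplus M_4({\mathbb C})$. So there are two such systems
up to unitary equivalence, and replacing $w_6$ by $-w_6$ exchanges them.
By Lemma~\ref{brackets}, $\fs$ is unique. The second space has rank two,
$m=6$ and $b=4$, so it is $M$.
\end{proof}

\begin{remark}
Lemma~\ref{mult} alone does not force symmetry. The Clifford relations
(\ref{clifford}) have a solution with $m=b=8$. It gives a non-symmetric
domain of complex dimension $26$ which satisfies (\ref{quartic}). On
this domain the mean of $\tau$ is $56/9<8$.
\end{remark}

\section{Quaternionic K\"ahler manifolds and the proofs of the theorems}
\begin{proposition}\label{quaternionic}
A non-symmetric Alekseevsky space is not 2-stein.
\end{proposition}
\begin{proof}
Let $\fs$ be as in Theorem~\ref{alek}. Its roots are linear forms on
$\fs/[\fs,\fs]\cong\fa$. Let $e_0$ be the coordinate dual to $h$, and
let $e_1,e_2,\dots$ be the usual coordinates on the split torus of
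$\mathfrak b$. We show that (\ref{quartic}) fails.

Suppose that $a=-1$. The roots are $e_i$ and $e_i\pm e_k$ with $i<k$ in
$\{0,1,2\}$, each of multiplicity one, and
$\frac12(e_0\pm e_1\pm e_2)$, each of multiplicity $p=\frac14\dim\Sigma$.
Hence
\begin{align*}
\sum_\alpha m_\alpha\alpha^2&=(5+p)\sum_ie_i^2,\\
\sum_\alpha m_\alpha\alpha^4&=\Big(5+\frac p4\Big)\sum_ie_i^4
+\Big(12+\frac{3p}2\Big)\sum_{i<k}e_i^2e_k^2.
\end{align*}
Then (\ref{quartic}) requires $p=-2$, which is impossible.

Suppose that $a\geq0$. The roots are $e_i\pm e_k$ with
$0\leq i<k\leq3$, each of multiplicity one, together with three
families $B_1,B_2,B_3$. The family $B_1=\{e_0,\dots,e_3\}$ has
multiplicity $p_1=a$. The families $B_2$ and $B_3$ consist of the forms
$\frac12(e_0\pm e_1\pm e_2\pm e_3)$ with an even and an odd number of
minus signs. Their multiplicities $p_2,p_3$ satisfy
$4(p_2+p_3)=\dim\Sigma$.

Each $B_i$ is an orthonormal basis for the form $q=\sum e_i^2$. The
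roots $e_i\pm e_k$ contribute $6q$ to $\sum m_\alpha\alpha^2$ and $6q^2$
to $\sum m_\alpha\alpha^4$. So $\sum m_\alpha\alpha^2$ is a multiple of
$q$. At a $q$-unit vector dual to an element of $B_i$,
$$\sum_\alpha m_\alpha\alpha^4=6+\tfrac14(p_1+p_2+p_3)+\tfrac34p_i.$$
Thus (\ref{quartic}) requires $p_1=p_2=p_3$, and hence
$\dim\Sigma=8a$. This contradicts Theorem~\ref{alek}.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{main} and~\ref{kahler}]
Suppose first that $M$ is a Riemannian product. Let $X,Y$ be unit
vectors tangent to different factors. Then
$4c=\tr R_{X+Y}^2=2c$, so $c=0$ and $M$ is flat. If $\lambda=0$, then
$M$ is flat by \cite{AK}. So assume that $M$ is irreducible and
$\lambda\neq0$.

Let $M$ be K\"ahler. Its parallel complex structure is unique up to
sign, so every connected group of isometries acts holomorphically. If
$\lambda<0$, then $M$ is a complex hyperbolic space or one of the three
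spaces in Proposition~\ref{domain}. If $\lambda>0$, then $M$ is
symmetric by Proposition~\ref{compact}. Duality changes the sign of the
curvature and so preserves the 2-stein condition. Hence $M$ is the dual
of one of these spaces.

Conversely, in a noncompact symmetric space every tangent vector is
conjugate to a vector in $\fa$. For the listed spaces (\ref{quartic})
holds, trivially in rank one and by Lemma~\ref{mult} otherwise. So they
and their duals are 2-stein. This proves Theorem~\ref{kahler}.

Finally, suppose that $M$ is not symmetric and that its holonomy group
is not $SO(n)$. Since $\lambda\neq0$, Berger's classification
\cite[Chapter~10]{Be2} shows that $M$ is K\"ahler or quaternionic
K\"ahler. The first case contradicts Theorem~\ref{kahler}. The second
contradicts \cite{Al1} if $\lambda>0$, and
Proposition~\ref{quaternionic} if $\lambda<0$. This proves
Theorem~\ref{main}.
\end{proof}

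\begin{thebibliography}{99}
\bibitem{Al1}
\textsc{D.V. Alekseevsky}, Compact quaternion spaces,
\textit{Functional Anal. Appl.} \textbf{2} (1968), 106--114.

\bibitem{Al2}
\textsc{D.V. Alekseevsky}, Classification of quaternionic spaces with a
transitive solvable group of motions, \textit{Math. USSR-Izv.}
\textbf{9} (1975), 297--339.

\bibitem{AC}
\textsc{D.V. Alekseevsky} and \textsc{V. Cort\'es}, Isometry groups of
homogeneous quaternionic K\"ahler manifolds, \textit{J. Geom. Anal.}
\textbf{9} (1999), 513--545.

\bibitem{AK}
\textsc{D.V. Alekseevsky} and \textsc{B.N. Kimel'fel'd}, Structure of
homogeneous Riemannian spaces with zero Ricci curvature,
\textit{Functional Anal. Appl.} \textbf{9} (1975), 97--102.

\bibitem{BM}
\textsc{S. Bando} and \textsc{T. Mabuchi}, Uniqueness of Einstein
K\"ahler metrics modulo connected group actions, \textit{Adv. Stud.
Pure Math.} \textbf{10} (1987), 11--40.

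\bibitem{Be1}
\textsc{A. Besse}, Manifolds all of whose geodesics are closed,
Springer-Verlag, Berlin, 1978.

\bibitem{Be2}
\textsc{A. Besse}, Einstein manifolds, Springer-Verlag, Berlin, 1987.

\bibitem{BL}
\textsc{C. B\"ohm} and \textsc{R.A. Lafuente}, Non-compact Einstein
manifolds with symmetry, \textit{J. Amer. Math. Soc.} \textbf{36}
(2023), 591--651.

\bibitem{CGW}
\textsc{P. Carpenter}, \textsc{A. Gray} and \textsc{T.J. Willmore}, The
curvature of Einstein symmetric spaces, \textit{Quart. J. Math. Oxford
(2)} \textbf{33} (1982), 45--64.

\bibitem{Co}
\textsc{V. Cort\'es}, Alekseevskian spaces, \textit{Differential Geom.
Appl.} \textbf{6} (1996), 129--168.

\bibitem{DR}
\textsc{E. Damek} and \textsc{F. Ricci}, A class of nonsymmetric
harmonic Riemannian spaces, \textit{Bull. Amer. Math. Soc.} \textbf{27}
(1992), 139--142.

\bibitem{DD}
\textsc{J.E. D'Atri} and \textsc{I. Dotti Miatello}, A characterization
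of bounded symmetric domains by curvature, \textit{Trans. Amer. Math.
Soc.} \textbf{276} (1983), 531--540.

\bibitem{Dr}
\textsc{M.J. Druetta}, On harmonic and 2-stein spaces of Iwasawa type,
\textit{Differential Geom. Appl.} \textbf{18} (2003), 351--362.

\bibitem{FK}
\textsc{J. Faraut} and \textsc{A. Kor\'anyi}, Analysis on symmetric
cones, Oxford University Press, New York, 1994.

\bibitem{He1}
\textsc{J. Heber}, Noncompact homogeneous Einstein spaces,
\textit{Invent. Math.} \textbf{133} (1998), 279--352.

\bibitem{He2}
\textsc{J. Heber}, On harmonic and asymptotically harmonic homogeneous
spaces, \textit{Geom. Funct. Anal.} \textbf{16} (2006), 869--890.

\bibitem{It}
\textsc{M. Itoh}, On curvature properties of K\"ahler C-spaces,
\textit{J. Math. Soc. Japan} \textbf{30} (1978), 39--71.

\bibitem{Ko}
\textsc{J.-L. Koszul}, Sur la forme hermitienne canonique des espaces
homog\`enes complexes, \textit{Canad. J. Math.} \textbf{7} (1955),
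562--576.

\bibitem{La}
\textsc{J. Lauret}, Einstein solvmanifolds are standard, \textit{Ann.
of Math. (2)} \textbf{172} (2010), 1859--1877.

\bibitem{Ni}
\textsc{Y. Nikolayevsky}, Two theorems on harmonic manifolds,
\textit{Comment. Math. Helv.} \textbf{80} (2005), 29--50.

\bibitem{On}
\textsc{A.L. Onishchik}, Topology of transitive transformation groups,
Johann Ambrosius Barth, Leipzig, 1994.

\bibitem{PS}
\textsc{I.I. Pyatetskii-Shapiro}, Automorphic functions and the
geometry of classical domains, Gordon and Breach, New York, 1969.

\bibitem{SV}
\textsc{K. Sekigawa} and \textsc{L. Vanhecke}, Volume-preserving
geodesic symmetries on four-dimensional 2-stein spaces, \textit{Kodai
Math. J.} \textbf{9} (1986), 215--224.

\bibitem{WP}
\textsc{B. de Wit} and \textsc{A. Van Proeyen}, Special geometry, cubic
polynomials and homogeneous quaternionic spaces, \textit{Comm. Math.
Phys.} \textbf{149} (1992), 307--333.
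\end{thebibliography}
\end{document}
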